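\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Gd}[1]{G_{n,#1}^{\delta\geq 3}}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\la}{\lambda}

\begin{document}
\title{Hamilton cycles in random graphs with minimum degree at least 3: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gd{m}$ be uniformly distributed over the graphs on $[n]$ that have $m$ edges and no vertex of degree less than 3. Anastos and Frieze proved that $\Gd{cn}$ is Hamiltonian w.h.p.\ when $c$ exceeds a constant $c_0\approx 2.6616$. Their proof combines a detailed analysis of a greedy 2-matching algorithm with a theorem of Frieze and Pittel on P\'osa sets. We give a short proof that uses neither. The 2-matching comes from a labelling that the vertices carry out independently of one another, and small P\'osa sets are excluded by summing a geometric series.
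\end{abstract}

\section{Introduction}

This paper is about Hamilton cycles in $\Gd{m}$, the uniformly random graph with vertex set $[n]$, exactly $m$ edges and all degrees at least 3. We take $m=cn$ with $c$ constant. The case $c=3/2$ is the random cubic graph, which Robinson and Wormald \cite{RW} showed to be Hamiltonian with high probability (w.h.p.). The same is conjectured for all $c>3/2$; see \cite{CF} for a recent account. Bollob\'as, Cooper, Fenner and Frieze \cite{BCFF} proved it for large $c$, Frieze \cite{F} for $c\geq10$, and Anastos and Frieze \cite{AF} for all $c$ above the following constant. Put
\[
f_k(x)=\sum_{j\geq k}\frac{x^j}{j!},\qquad \rho(x)=\frac{x^3f_1(x)}{f_2(x)^2},\qquad c_0=\frac{\la_0f_2(\la_0)}{2f_3(\la_0)}\approx2.6616,
\]
where $\la_0\approx4.79$ is the root of $\rho(x)=1$ in $[3,\infty)$. We give a new proof of their theorem.

\begin{theorem}\label{th1}
If $c>c_0$ is constant, and in particular if $c\geq 2.662$, then w.h.p.\ $\Gd{cn}$ has a Hamilton cycle.
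\end{theorem}

The model is of interest partly because it describes the 3-core of a random graph. Krivelevich, Lubetzky and Sudakov \cite{KLS} proved that w.h.p.\ the $k$-core is Hamiltonian from the moment it appears when $k\geq15$, and Anastos \cite{A2} extended this to $k\geq4$. Building on \cite{AF}, Anastos \cite{A1} also found a 2-factor in $\Gd{cn}$ for every $c>3/2$.

We keep the outline of \cite{F,AF}: cover the vertices by few paths, then join the paths using P\'osa rotations \cite{Posa} and a few extra random edges. The proof in \cite{AF} has two difficult parts, and we replace both.

The first is the path cover. In \cite{AF} it is produced by the algorithm {\sc 2greedy} of \cite{F}, which is followed step by step through a changing conditioned model, using estimates from \cite{F} and a division into four regimes. Our algorithm makes the same forced moves, which go back to Karp and Sipser \cite{KS}. However, each vertex selects its two half-edges \emph{before} the edges are formed. The analysis then concerns only sums of independent random variables, and rests on one application of the AM--GM inequality. The random heights used for this are borrowed from Kim's cut-off line method \cite{Kim}; see also Janson and Luczak \cite{JL}.

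The second is the theorem of Frieze and Pittel \cite{FP} that P\'osa sets have size $n^{1-o(1)}$ when $c>c_0$. We use variants of the two structural observations in Section 2 of their paper, but we count paths between branch vertices in place of their enumeration of subgraphs. This is much shorter and gives sets of linear size.

Apart from textbook facts, the only result we quote is that the configuration model is simple with probability bounded away from zero.

\section{Proof of Theorem \ref{th1}}

\subsection{The plan}

For a graph $G$ on $[n]$, let $\kappa(G)$ be the least number of edges that must be added to make $G$ Hamiltonian. If $k$ vertex disjoint paths cover $[n]$, then $\kappa(G)\leq k$. A \emph{booster} is a non-edge whose addition decreases $\kappa$. The theorem follows from three properties.

\begin{lemma}\label{key}
Fix $c>3/2$, and let $G=\Gd{m}$ where $m=cn+O(n^{1/2})$. The following hold uniformly in $m$.
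\begin{description}
\item[P1] W.h.p.\ $\kappa(G)\leq n^{0.43}$.
\item[P2] If $e$ is a uniformly random non-edge of $G$, then the total variation distance between $G+e$ and $\Gd{m+1}$ is $O(n^{-0.49})$.
\item[P3] If $c>c_0$, there is a constant $\alpha>0$ such that w.h.p.\ $G$ is Hamiltonian or has at least $\alpha n^2$ boosters.
\end{description}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $m=cn$ and $t=\lceil n^{0.45}\rceil$. Start with $H_0=\Gd{m-t}$ and add uniformly random non-edges one at a time to get $H_1,\ldots,H_t$. Adding a random non-edge to two random graphs does not increase their total variation distance. So by {\bf P2} and induction, $H_i$ is within distance $O(n^{-0.04})$ of $\Gd{m-t+i}$ for all $i\leq t$. It therefore suffices to show that $\pi=\Pr(H_t\text{ is not Hamiltonian})$ tends to 0.

Let $\mathcal A_i$ be the event that $\kappa(H_0)\leq n^{0.43}$ and $H_i$ has at least $\alpha n^2$ boosters. By {\bf P1} and {\bf P3}, $\Pr(\mathcal A_i)\geq\pi-o(1)$, uniformly in $i<t$. Given $\mathcal A_i$, the next edge is a booster with probability at least $\alpha$. But when $\kappa(H_0)\leq n^{0.43}$, at most $n^{0.43}$ of the added edges can be boosters. Taking expectations gives $\alpha t(\pi-o(1))\leq n^{0.43}$, and so $\pi=o(1)$.
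\end{proof}

The rest of this section is the deterministic half of {\bf P3}. Section \ref{model} proves {\bf P2} and completes {\bf P3}. Sections \ref{alg} and \ref{analysis} prove {\bf P1}.

\subsection{P\'osa sets}

Let $J$ be a connected graph of minimum degree at least 2 that is not a cycle. Its \emph{branch vertices} are those of degree at least 3. Its edges split into \emph{links}: paths whose two ends are branch vertices, possibly equal, and whose interior vertices have degree 2 in $J$. We call such a subgraph $J\subseteq G$ a \emph{trap} if on each link either all the odd-numbered or all the even-numbered interior vertices have degree exactly 3 in $G$. We write $d_v$ for the degree of $v$ in $G$.

\begin{lemma}\label{posa}
Let $G$ be a non-Hamiltonian graph on $[n]$ with minimum degree at least 3, in which every trap has at least $L$ edges. Then $G$ has at least $\theta^2/2$ boosters, where $\theta=L^2/\sum_vd_v^2$.
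\end{lemma}

\begin{proof}
Call a Hamilton path of $K_n$ \emph{optimal} if it uses exactly $\kappa(G)-1$ non-edges of $G$. Optimal paths exist, no Hamilton path uses fewer non-edges, and the two ends of an optimal path form a booster. Fix an end $z$ of an optimal path. Let $\mathcal P$ be the set of all optimal paths starting at $z$, and let $S$ be the set of their last vertices.

Suppose that $P\in\mathcal P$ has last vertex $s$. An edge $sv$ of $G$ that is not on $P$ is \emph{available} for $P$. If $v^+$ follows $v$ on $P$, then the \emph{rotation with pivot $v$} produces the Hamilton path $P'=P+sv-vv^+$ from $z$ to $v^+$. As $P'$ cannot have fewer non-edges than $P$, the pair $vv^+$ is an edge of $G$. Hence $P'\in\mathcal P$, and $vv^+$ is available for $P'$.

Consider the graph formed by the edges that are available for some member of $\mathcal P$, and let $J$ be one of its components. Every edge of $J$ has an end in $S$. In the notation above, $s$ has at least $d_s-1\geq2$ available edges, and $v$ lies on the distinct edges $vs$ and $vv^+$. So $J$ has minimum degree at least 2. We also obtain the following.
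\begin{itemize}
\item[($*$)] If the last vertex $s$ of $P\in\mathcal P$ has degree 2 in $J$, then $d_s=3$ and both edges of $J$ at $s$ are available for $P$. If in addition $v$ is a $J$-neighbour of $s$ with degree 2 in $J$, then the rotation with pivot $v$ deletes the other edge of $J$ at $v$. It thus moves the last vertex two steps along $J$.
\end{itemize}

Suppose that $J$ is a cycle $v_0v_1\ldots v_{k-1}$, with $v_0$ the last vertex of $P\in\mathcal P$. By ($*$) we can rotate successively with pivots $v_1,v_3,\ldots$ and obtain last vertices $v_2,v_4,\ldots$, with indices taken modulo $k$. If $k$ is even, then after $k/2$ rotations $v_0$ is last again. The edge $v_0v_1$ inserted by the first rotation is still on the path, which contradicts ($*$). If $k$ is odd, then every vertex of $J$ is last at some time. But all pivots lie in $J$, so the part of $P$ from $z$ to its first vertex in $J$ never changes, and that vertex is never last. Hence $J$ is not a cycle.

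Now take a link with interior vertices $u_1,\ldots,u_j$, where $j\geq2$. One of $u_1,u_2$ lies in $S$. By ($*$), every interior vertex of the same parity lies in $S$ and has degree 3 in $G$. The condition on links with $j\leq1$ is vacuous, so $J$ is a trap. By Cauchy--Schwarz,
\[
L\leq |E(J)|\leq\sum_{s\in S}d_s\leq\Big(|S|\sum_vd_v^2\Big)^{1/2}.
\]
Thus $|S|\geq\theta$, and $z$ lies in at least $\theta$ boosters. The same holds with any vertex of $S$ in the role of $z$, and the lemma follows.
\end{proof}

\section{Random Pairing Model}\label{model}

\subsection{The degrees}

Let $D$ be a Poisson variable with parameter $\la$, conditioned to be at least 3:
\[
\Pr(D=j)=\frac{\la^j}{j!f_3(\la)},\qquad j\geq3.
\]
Its mean $\la f_2(\la)/f_3(\la)$ increases from 3 to $\infty$ with $\la$, and we fix $\la$ so that $\E D=2c$. We have $\rho(x)=x^3/f_2(x)+(x^2/f_2(x))^2$. Both terms decrease on $[3,\infty)$, because $xf_2'(x)/f_2(x)>x$. Therefore
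\begin{equation}\label{rho}
c>c_0\quad\text{implies}\quad\rho(\la)<1.
\end{equation}
From now on all constants may depend on $c$.

In the \emph{independent model}, $d_1,\ldots,d_n$ are independent copies of $D$, and vertex $v$ has $d_v$ half-edges. In the \emph{pairing model} \cite{B}, we condition on $\sum_vd_v=2m$ and pair the half-edges uniformly at random, obtaining a multigraph. A simple graph with degrees $d_v\geq 3$ arises from $\prod_vd_v!$ pairings, and its degree sequence has probability proportional to $1/\prod_vd_v!$. So the pairing model conditioned on being simple is $\Gd{m}$.

An event holds \emph{quite surely} (q.s.) if it fails with probability $O(n^{-a})$ for every constant $a$. By the local limit theorem, $\Pr(\sum_vd_v=2m)=\Omega(n^{-1/2})$ in the independent model. Events that hold q.s.\ there continue to do so after this conditioning.

We need only one concentration bound. In the independent model, let $X=\sum_vX_v$, where the $X_v$ are independent and $0\leq X_v\leq e^{d_v}$. Then, uniformly over such sums,
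\begin{equation}\label{conc}
|X-\E X|\leq n^{0.01}\big(1+\sqrt{\E X}\big)\quad\text{q.s.}
\end{equation}
Indeed, $D$ has a superexponential tail, so truncating each $X_v$ at $n^{0.001}$ q.s.\ leaves $X$ unchanged, and it changes $\E X$ by $o(1)$. The truncated sum has variance at most $n^{0.001}\E X$, and Bernstein's inequality gives \eqref{conc}.

In particular the degree sequence is q.s.\ \emph{typical}, meaning that $\max_vd_v\leq\log n$ and
\begin{equation}\label{typ}
\sum_vg(d_v)=n\E g(D)+O(n^{0.51})\quad\text{for }g(d)=\mathbf 1_{d=3},\ \ d(d-1),\ \ e^d.
\end{equation}
Janson \cite{J} proved that if $\sum_vd_v\to\infty$ and $\sum_vd_v^2=O(\sum_vd_v)$, then a uniform pairing gives a simple graph with probability $\Omega(1)$. This applies to typical sequences. So passing from the pairing model to $\Gd{m}$ multiplies probabilities, and expectations of non-negative variables, by $O(1)$.

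\subsection{P2 of Lemma \ref{key}}

Let $r(H)$ be the number of edges of $H$ with both ends of degree at least 4. A graph $H$ with $m+1$ edges and minimum degree at least 3 can be written as $G+e$ in exactly $r(H)$ ways, and all pairs $(G,e)$ are equally likely. The distance in {\bf P2} is therefore $\E|r-\E r|/(2\E r)$, where $r=r(\Gd{m+1})$. It suffices to find a number $\bar r=\Theta(n)$ with $\E|r-\bar r|=O(n^{0.51})$, and we may do so in the pairing model with $M=2m+2$ half-edges.

Fix the degrees, and let $k$ be the number of half-edges at vertices of degree at least 4. Then
\[
\E r=\frac{\binom k2}{M-1},\qquad \E\, r(r-1)=\frac{\binom k2\binom{k-2}2}{(M-1)(M-3)}\leq\frac{M-1}{M-3}(\E r)^2,
\]
so $r$ has variance $O(n)$. For typical degrees, $k=\bar k+O(n^{0.51})$, where $\bar k=M-3n\Pr(D=3)=\Theta(n)$. The other degree sequences contribute $o(1)$ to $\E|r-\bar r|$. So $\bar r=\bar k^2/(2M)$ works. \qed

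\subsection{P3 of Lemma \ref{key}}

Since $\sum_vd_v^2=O(n)$ w.h.p., {\bf P3} follows from Lemma \ref{posa} and the next lemma.

\begin{lemma}\label{traps}
If $c>c_0$, there is a constant $\eta>0$ such that w.h.p.\ $\Gd{m}$ has no trap with at most $\eta n$ edges.
\end{lemma}

\begin{proof}
We work in the pairing model with a fixed typical degree sequence. There are $A=\sum_vd_v(d_v-1)$ ways to choose a vertex and an ordered pair of its half-edges. Let $B\leq A$ be the number of these choices in which the vertex has degree 3. By \eqref{typ} and \eqref{rho},
\[
\frac A{2m}\cdot\frac B{2m}\ \longrightarrow\ \frac{\la f_1(\la)}{f_2(\la)}\cdot\frac{\la^2}{f_2(\la)}=\rho(\la)<1.
\]
Choose $\eta_0>0$ so small that $N=2m-2\eta_0n$ is positive and $AB/N^2\leq1-\eta_0$ for large $n$. Any $j\leq\eta_0n$ prescribed pairs of half-edges are all present with probability at most $N^{-j}$.

Fix a set $U$ of vertices and put $d(U)=\sum_{v\in U}d_v$. Describe a potential link of a trap by its sequence of half-edges, and give it weight $N^{-j-1}$ if it has $j$ interior vertices. The potential links with both ends in $U$ have total weight at most
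\begin{equation}\label{geom}
\frac{d(U)^2}{N}\sum_{j\geq0}2\Big(\frac AN\Big)^{\lceil j/2\rceil}\Big(\frac BN\Big)^{\lfloor j/2\rfloor}\leq\frac{Kd(U)^2}{n}
\end{equation}
for a constant $K$. The factor 2 chooses which parity has degree 3.

A trap with $k$ links has at most $2k/3$ branch vertices. So for $\eta\leq\eta_0$, the expected number of traps with at most $\eta n$ edges is at most
\begin{equation}\label{first}
\sum_{1\leq k\leq\eta n}\ \sum_{1\leq u\leq2k/3}\ \sum_{|U|=u}\frac1{k!}\Big(\frac{Kd(U)^2}{n}\Big)^k.
\end{equation}
Now $d(U)^{2k}\leq(2k)!\,e^{d(U)}$ and $(2k)!/k!\leq(2k)^k$. Also, by \eqref{typ}, there is a constant $K_1\geq e$ with
\[
\sum_{|U|=u}e^{d(U)}\leq\frac1{u!}\Big(\sum_ve^{d_v}\Big)^u\leq\Big(\frac{K_1n}{u}\Big)^u\leq\Big(\frac{3K_1n}{2k}\Big)^{2k/3}.
\]
Hence \eqref{first} is at most $\sum_{1\leq k\leq\eta n}(K_2k/n)^{k/3}$ for a constant $K_2$. This is $o(1)$ if $\eta\leq1/(2K_2)$.
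\end{proof}

\section{Greedy Algorithm}\label{alg}

The algorithm labels each half-edge \emph{in} or \emph{out}, with exactly two labelled in at each vertex. It then generates a uniformly random pairing in which, as we shall see, almost all pairs join equal labels. It depends on a continuous function $p:(0,\la]\to[0,1]$, which is chosen in Section \ref{analysis}.

\subsection{Labelling}

Independently for each half-edge, choose a \emph{height} $x$ uniformly from $(0,\la]$ and a provisional label, which is in with probability $p(x)$ and out otherwise. Each vertex $v$ \emph{reads} its half-edges in decreasing order of height and accepts their labels, until one of the following happens.
\begin{itemize}
\item It has read two labelled in. Its remaining half-edges are then relabelled out.
\item It has read $d_v-2$ labelled out. Its remaining half-edges are then relabelled in.
\end{itemize}
In both cases we say that the remaining half-edges are \emph{released} by the last one read. Given the degrees, different vertices act independently.

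\subsection{Pairing}

Suppose that $\sum_vd_v=2m$. List all the half-edges that are read as $h_1,h_2,\ldots$, in decreasing order of height, and let $\ell_i$ be the label of $h_i$. At any time a half-edge is \emph{fresh}, \emph{waiting} or \emph{paired}. Initially all are fresh. For $i=1,2,\ldots$ we carry out the following step.

\begin{description}
\item[Step $i$(a)] If no waiting half-edge has label $\ell_i$, make $h_i$ wait and go to (c).
\item[Step $i$(b)] Otherwise let $g$ be the first waiting half-edge with label $\ell_i$, in some fixed order. Let $u$ be the number of fresh half-edges and $q$ the number of waiting half-edges other than $g$. With probability $u/(u+q)$, pair $g$ with $h_i$ and go to (c). Otherwise pair $g$ with a uniformly random other waiting half-edge and return to (a).
\item[Step $i$(c)] Make all half-edges released by $h_i$ wait.
\end{description}
When no fresh half-edges remain, we repeatedly pair the first waiting half-edge with a uniformly random other one. A pair made from two waiting half-edges is called a \emph{clash}. Every pair that is not a clash joins equal labels.

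\begin{lemma}\label{uniform}
Fix the degrees. Each time a partner is chosen for a waiting half-edge $g$, it is uniform among the other unpaired half-edges, given the choices made so far. Consequently the final pairing is uniformly random.
\end{lemma}

\begin{proof}
At the start of Step $i$, condition on $(h_j,\ell_j)_{j<i}$, on $\ell_i$ and on the earlier random choices in (b), but not on the heights. This determines the set of fresh half-edges, and $h_i$ is its highest member. The conditioning is invariant under permuting the (height, provisional label) pairs among the fresh half-edges. So $h_i$ is uniform among them, and it remains so after any clashes in Step $i$. In (b), each of the $u+q$ possible partners of $g$ therefore has probability $1/(u+q)$. The final pairs are uniform by definition.
\end{proof}

\section{Analysis of the Algorithm}\label{analysis}

We must show that few half-edges wait at any one time. This will hold because, for each label and at each height, half-edges are released more slowly than they are read.

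For a label $\ell$ and an interval $I\subseteq(0,\la]$, let $F_\ell(I)$ count the half-edges with label $\ell$ that are read and have height in $I$. Let $R_\ell(I)$ count the half-edges with final label $\ell$ that are released by a half-edge with height in $I$. These depend only on the labelling, so they are also defined in the independent model. There each is a sum of independent contributions, that of vertex $v$ being at most $d_v$.

\subsection{Choice of $p$}

\begin{lemma}\label{rates}
We can choose $p$ so that, in the independent model,
\[
\E F_\ell(I)=\int_I\phi_\ell(x)\,dx,\qquad\E R_\ell(I)=\int_I\psi_\ell(x)\,dx,
\]
where $\psi_\ell(x)\leq(1-\gamma x^2)\phi_\ell(x)$ and $\phi_\ell(x)\leq Cn$ for constants $\gamma,C>0$.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma(x)=\int_x^\la p$. The heights at a vertex form a rate one Poisson process on $(0,\la]$, conditioned to have at least three points. The conditioning event has probability $e^{-\la}f_3(\la)$.

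Consider a half-edge at height $x$. Suppose that at its vertex there are $i$ half-edges above it with provisional label in, and $j$ half-edges below it. It is read exactly when $i\leq1$ and $i+j\geq2$, and this already forces degree at least 3. If it is read, it releases the $j$ lower half-edges in just two cases:
\begin{itemize}
\item it is labelled in and $i=1$, and they are released with label out;
\item it is labelled out and $i+j=2$, and they are released with label in.
\end{itemize}
For the unconditioned process, given a point at $x$, the numbers $i$ and $j$ are independent Poisson variables with means $\sigma$ and $x$ (the Mecke formula). Put $w=ne^{\la-\sigma-x}/f_3(\la)$. Summing $w\sigma^ix^j/(i!\,j!)$ over the relevant $(i,j)$, with an extra factor $j$ for releases, gives
\begin{align*}
\phi_\In&=wp\,\big(f_2(x)+\sigma f_1(x)\big),&\psi_\In&=w(1-p)\,x(x+\sigma),\\
\phi_\Out&=w(1-p)\big(f_2(x)+\sigma f_1(x)\big),&\psi_\Out&=wp\,x\sigma e^x.
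\end{align*}
Clearly $\phi_\ell=O(n)$. Write $a=x+\sigma$ and $b=\sigma e^x$. We choose $p$ so that
\[
p=\frac{\sqrt a}{\sqrt a+\sqrt b}.
\]
As $p=-\sigma'$, this is a differential equation for $\sigma$ with $\sigma(\la)=0$. Its right side is continuous in $(x,\sigma)$ for $x>0$, $\sigma\geq0$, and takes values in $[0,1]$. By Peano's existence theorem it has a solution on $(0,\la]$.

With this choice, for both labels,
\[
\psi_\ell=\frac{x\sqrt{ab}}{f_2(x)+\sigma f_1(x)}\,\phi_\ell.
\]
Since $f_2(\pm x)=e^{\pm x}-1\mp x>0$, direct expansion and the AM--GM inequality give
\[
x\big(f_2(x)+\sigma f_1(x)\big)=af_2(x)+bf_2(-x)\geq2\sqrt{ab\,f_2(x)f_2(-x)}.
\]
Finally,
\[
f_2(x)f_2(-x)=2-x^2+2x\sinh x-2\cosh x=2\sum_{k\geq2}\frac{(2k-1)x^{2k}}{(2k)!}\geq\frac{x^4}4\Big(1+\frac{x^2}{18}\Big).
\]
So $\psi_\ell\leq(1+x^2/18)^{-1/2}\phi_\ell\leq(1-\gamma x^2)\phi_\ell$ on $(0,\la]$, for a suitable $\gamma>0$.
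\end{proof}

\subsection{The waiting half-edges}

\begin{lemma}\label{queue}
In the pairing model, q.s.\ there are never more than $n^{0.42}$ waiting half-edges.
\end{lemma}

\begin{proof}
Fix a label $\ell$ and a step $i$. Let $j\leq i$ be the last step at which $\ell_j=\ell$ and $h_j$ was made to wait in (a), or let $j=1$ if there is none. If there is such a step, $h_j$ was then the only waiting half-edge with label $\ell$. Each later step up to $i$ that reads label $\ell$ removes at least one waiting half-edge with that label, and new ones arise only by release. So at the end of Step $i$ at most
\[
2+R_\ell(I)-F_\ell(I)
\]
half-edges with label $\ell$ are waiting, where $I$ is the closed interval between the heights of $h_i$ and $h_j$. It thus suffices to show that q.s.\ $R_\ell(I)-F_\ell(I)\leq O(n^{0.415})$ for all intervals $I$. We may prove this in the independent model.

Apply \eqref{conc} to $F_\ell$ and $R_\ell$ on the $O(n^2)$ intervals whose ends are multiples of $\la/n$. Any interval lies between two of these (the inner one possibly empty) whose expected counts differ by $O(1)$. So q.s., for every $I$, with $\mu=\E F_\ell(I)$,
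\[
R_\ell(I)-F_\ell(I)\leq-\gamma\int_Ix^2\phi_\ell(x)\,dx+O\big(n^{0.01}(1+\sqrt\mu)\big).
\]
If $\mu\leq n^{0.81}$, the error term is $O(n^{0.415})$, as required. Suppose that $\mu>n^{0.81}$. Since $\phi_\ell\leq Cn$, at least half of $\mu$ comes from heights $x\geq\mu/(2Cn)$. The integral is therefore $\Omega(\mu^3/n^2)$. This is of larger order than $n^{0.01}\sqrt\mu$, so the right side is negative.
\end{proof}

\subsection{P1 of Lemma \ref{key}}

Let $\Gamma$ be the spanning subgraph formed by the pairs that are not clashes and whose half-edges are labelled in. It has maximum degree at most 2, so its components are paths and cycles. Call a pair \emph{wasteful} if it is a clash, or if it closes a cycle of $\Gamma$ when it is formed.

There are exactly $2n$ half-edges labelled in, and each lies in an edge of $\Gamma$ or in a clash. So the number of path components, $n-|E(\Gamma)|$, is at most the number of clashes. Hence $\Gamma$ has at most as many components as there are wasteful pairs.

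Fix a typical degree sequence. Suppose that a partner is being chosen for $g$ while $2k$ half-edges are unpaired and at most $n^{0.42}$ are waiting. At most $n^{0.42}$ choices give a clash. To close a cycle, the partner must be at the other end of the path of the current $\Gamma$ that ends at the vertex of $g$, which leaves at most $\log n$ choices. By Lemma \ref{uniform}, the expected number of wasteful pairs formed at such times is at most
\[
\sum_{k=1}^m\frac{n^{0.42}+\log n}{2k-1}=O(n^{0.42}\log n).
\]
By Lemma \ref{queue} and Markov's inequality, w.h.p.\ $\Gamma$ has at most $n^{0.43}$ components. This remains true after conditioning on the multigraph being simple. Deleting an edge from each cycle of $\Gamma$ gives a cover of $\Gd{m}$ by at most $n^{0.43}$ vertex disjoint paths. This proves {\bf P1}, and completes the proof of Lemma \ref{key} and Theorem \ref{th1}. \qed

\section{Conclusion}

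The hypothesis $c>c_0$ was used only to make the series \eqref{geom} converge. The constant of Frieze and Pittel is thus the point at which paths whose alternate vertices have degree 3 become subcritical. Properties {\bf P1} and {\bf P2} hold for every $c>3/2$, so the full conjecture would follow from {\bf P3} in the range $3/2<c\leq c_0$. We have not proved this.

\end{document}
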